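# Optimal key-rate scaling for coherent one-way quantum key distribution with a pilot pulse

Claude

*Autonomous unpublished manuscript*

## Abstract

Coherent one-way (COW) quantum key distribution needs little more than a laser, an intensity modulator and threshold detectors. However, the key rates proved for it against general attacks fall at least quadratically with the transmittance $\eta$. A recent four-state variant monitored by a CHSH test was reported to reach $0.002\,\eta$ and 259 km. We show that this variant is in fact limited to $O(\eta^2)$, and we determine what is achievable.

For $M$ coherent states of mean photon number at most $E$, measured round by round with a phase-insensitive receiver, we prove that the optimal key rate is $\Theta\big(\eta\min\{1,\eta E\}^{1/(M-1)}\big)$. A COW-type protocol with a pilot pulse attains this order using only intensity modulation, passive optics and threshold detectors. It has composable finite-key security against coherent attacks. With weak pulses, three states give $\eta^{3/2}$ and four give $\eta^{4/3}$. With two states and a pilot that delivers about two photons, the rate is linear. For the device parameters of the CHSH proposal it is about $0.014\,\eta$, and it remains positive at 270 km.

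## Introduction

Quantum key distribution (QKD) [1] is usually implemented with attenuated laser pulses, which an eavesdropper can exploit when the channel is lossy [2]. Decoy states restore a rate linear in $\eta$, given a phase-randomized source [3]. Strong reference pulses [4], nonorthogonal coding [5] and coherence monitoring [6] are the other main countermeasures.

The COW protocol [6] monitors coherence with very simple hardware. Zero-error attacks limit its standard form to $O(\eta^2)$ [7]. Variants with quadratic rates have been proved secure [8–11], and one has been demonstrated over 100 km [12]. Shaban, Farman and Bahrampour [13] recently added a fourth state and a CHSH test, and reported a linear asymptotic rate against collective attacks. The entropy bound they use holds for states confined to a two-dimensional space [14], whereas their four states are linearly independent. We show below that this gap can be exploited.

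Two other lines of work come closest to ours. The first is the two-state protocol with a strong reference [4]. Koashi proved a linear rate when Bob has a phase-locked laser [15]. Tamaki et al. proved one without that laser but with photon-number-discriminating detectors, and left the removal of this assumption open [16]. The second line improves the exponent by using more states. With phase-randomized sources, Koashi obtained $\eta^{1+1/\lceil M/2\rceil}$ from $M$ polarizations [17]. Mizutani and Tsurumaru obtained the tight zero-error scaling $\eta^{1+1/(n-2)}$ for differential-phase-shift blocks of $n$ pulses [18].

In this work we find the optimal scaling for every number of pure coherent states and every pulse energy. The upper bound comes from an attack that identifies clusters of states, and it holds for all constellations. The matching protocol discards the rounds in which the pilot triggers a detector. This rule bounds Bob's response uniformly in the incoming photon number, so threshold detectors suffice. The two-state case is an on–off version of the strong-reference protocol, and it removes the detector assumptions of Ref. [16] without adding a laser.

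## Protocol description

### Original setup

In COW, Alice encodes a bit as $|0\rangle|\alpha\rangle$ or $|\alpha\rangle|0\rangle$ and occasionally sends the decoy $|\alpha\rangle|\alpha\rangle$. Bob divides the light between a data line, which records arrival times, and a monitoring line, where a Mach–Zehnder interferometer (MZI) overlaps neighbouring pulses. Ref. [13] uses the two decoys $|\pm\alpha/\sqrt2\rangle|\alpha/\sqrt2\rangle$, an 85:15 coupler and a phase modulator on each side. It uses only the interference within each pair of pulses.

### Modifications

**Alice's side.** A round still has two time slots, each one optical mode. The first carries a pilot and the second a signal:

$$|\psi_j\rangle=|\beta\rangle\,|j\alpha\rangle,\qquad j=0,\dots,M-1. \tag{1}$$

Here $\alpha,\beta>0$, and we write $\mu=\alpha^2$ and $\theta=\alpha/\beta$. Eve may know the optical phase. For each pair $\pi=\{i,j\}$ with $i<j$, define

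$$w_j=2^{1-M}\binom{M-1}{j},\qquad q_\pi=\frac{w_iw_j}{Z\,(j-i)^2},$$

where $Z$ normalizes the $q_\pi$. Note that $\sum_jw_j=1$, $w_j\le\frac12$ and $Z\le\frac12$.

**Bob's side.** Bob sends a fraction $t(1+k\theta)^2$ of the light into line $k=0,\dots,M-1$, where

$$t=\Big[\sum_{k}(1+k\theta)^2\Big]^{-1}\le\tfrac12 .$$

Line 0 is the data line and ends at detector $D_0$. Each line $k\ge1$ is a monitoring line with a one-slot-delay MZI. Both couplers of that MZI have transmittance $1/(1+k\theta)$, and $D_k$ sits at the destructive port.

Bob records the signal slot of every detector and the pilot slot of $D_0$. Let $a_r$ and $a_s$ be the incoming pilot and signal modes. Up to vacuum terms, the recorded modes are

$$b_k=\sqrt t\,(a_s-k\theta a_r),\qquad v=\sqrt t\,a_r . \tag{2}$$

On a pure-loss line, the state $\psi_k$ sends no light to $b_k$. A click of $D_k$ therefore excludes that state. For $M=2$ this is the COW receiver with different splitting ratios.

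All detectors are threshold detectors. Their common efficiency is absorbed into the channel. Dark counts are independent and have the same probability $p_d$ in each slot, and $p_d$ need not be known.

### Modified protocol

The parameters $N,n_-,n_+,m,\lambda,\ell,\varepsilon$ are fixed in advance, and the public channel is authenticated.

1. In each of $N$ rounds, Alice draws a pair $\{i,j\}$ with probability $q_\pi$ and a uniform bit. She sends $\psi_i$ for bit 0 and $\psi_j$ for bit 1.
2. After Bob has measured all rounds, Alice announces the pairs. For $M=2$ there is only one pair.
3. Bob keeps a round if the pilot slot is silent and either at least two signal slots click, or exactly one clicks and it is $i$ or $j$. A single click at $j$ gives bit 0, a single click at $i$ gives bit 1, and a multiple click gives a random bit. He announces the kept rounds. They abort unless the number $n$ of these rounds lies in $[n_-,n_+]$.
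4. Alice sends a syndrome and a two-universal hash tag of $\lceil\log_2(1/\varepsilon)\rceil$ bits, $\lambda$ bits in total. Bob decodes her string and checks the tag. He then counts the *faulty* rounds, meaning multiple clicks and single clicks that disagree with the decoded string. They abort if the tag fails or more than $m$ rounds are faulty.
5. They apply a random two-universal hash with $\ell$ output bits.

## Security analysis

### Secret key rate formula

Let $h$ be the binary entropy, and define

$$\gamma=\frac12-\frac1{2^M-2},\qquad \delta=\Big\|\sum_j(-1)^jw_j\psi_j\Big\|^2,\qquad d=\frac{\theta^2\delta}{8Z}. \tag{3}$$

**Theorem 1.** *Let $0<\varepsilon<1$, $m\ge1$, $n_0=n_--m$, and*

$$n_{\rm ph}=\Big(\sqrt{\gamma n_+}+\sqrt{Nd}+(1+\sqrt\gamma)\sqrt m+3\sqrt{\ln(1/\varepsilon)}\Big)^2 .$$

*Suppose that $n_{\rm ph}\le n_0/2$ and*

$$\ell\le n_0\big[1-h(n_{\rm ph}/n_0)\big]-\lambda-2\log_2(1/\varepsilon). \tag{4}$$

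*Then the protocol is $\varepsilon$-correct and $4\varepsilon$-secret against arbitrary attacks.*

Correctness bounds the probability of accepting with unequal keys. Secrecy bounds the trace distance between the subnormalized accepted state and one whose key is uniform and independent of Eve.

The proof occupies Appendices A–C. It places no limit on the number of photons that Eve sends. It also uses the emitted states only through $\delta$, so it covers any independently emitted pure states with a known bound on $\delta$.

On the honest line, let $Q$ be the probability that a round is kept, and $Q_f$ the probability that it is kept and faulty. Let $f_{\rm EC}$ be the error-correction inefficiency. Taking $N\to\infty$ in Eq. (4) gives

$$R\ge (Q-Q_f)\big[1-h(e_{\rm ph})\big]-f_{\rm EC}\,Q\,h(Q_f/Q), \tag{5}$$

$$e_{\rm ph}=\frac{\big(\sqrt{\gamma Q}+\sqrt d+(1+\sqrt\gamma)\sqrt{Q_f}\big)^2}{Q-Q_f},$$

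provided $e_{\rm ph}<\frac12$.

### Source parameter $\delta$

For $M=2$ we have $\gamma=0$, $Z=\frac14$ and $\delta=(1-e^{-\mu/2})/2$.

For general $M$, write $|j\alpha\rangle=e^{-ij\alpha X}|0\rangle$, where the quadrature $X$ is a standard normal variable in the vacuum. The binomial theorem gives

$$\delta=\big\langle\sin^{2(M-1)}(\alpha X/2)\big\rangle\le(2M-3)!!\,(\mu/4)^{M-1}\le(M\mu/4)^{M-1}. \tag{6}$$

### Optimal scaling

Consider all protocols of the following form.

- In each round, Alice independently sends one of at most $M$ coherent states, each with mean photon number at most $E$. The modes, amplitudes and probabilities are arbitrary and may depend on $\eta$.
- Bob measures each round separately, with POVM elements that commute with the vacuum projector. This covers any combination of passive optics, modulators and photon detectors that has no light source and acts within a round.
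- Arbitrary two-way public discussion follows.

Let $R^*(M,E,\eta)$ be the supremum of the asymptotic key rates per round of such protocols. Security must hold against all attacks, and the honest line is pure loss with transmittance $\eta$.

**Theorem 2.** *For every $M\ge2$ there is $c_M>0$ such that, for all $E\ge1$ and $0<\eta\le\frac12$,*

$$c_M\,\eta\min\{1,\eta E\}^{\frac1{M-1}}\le R^*(M,E,\eta)\le740\,M^8\,\eta\min\{1,\eta E\}^{\frac1{M-1}}. \tag{7}$$

*The modified protocol attains the lower bound.*

With a fixed number of states, a linear rate is therefore possible exactly when $\eta E$ stays bounded away from zero. At fixed energy, the optimal scaling is $\eta^{M/(M-1)}$. The upper bound is proved in Appendix D.

*Proof of the lower bound.* Take ideal threshold detectors, and set

$$\nu=\eta\beta^2=\min\{1,\eta E/2\},\qquad \mu=c\,\nu^{1/(M-1)},\qquad 0<c\le M^{-3}.$$

Then $(M-1)^2\mu\le\frac12\le\beta^2$. Hence every state has at most $2\beta^2\le E$ photons on average, and $t\ge1/(4M)$.

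Put $x=t\eta\mu\le c$, so that $\theta^2=x/(t\nu)$. When $\psi_j$ is sent, signal slot $k$ receives an independent Poisson number of photons with mean $(k-j)^2x$. These means sum to at most $M^3x\le1$. The pilot slot is silent with probability $e^{-t\nu}\ge e^{-1}$, and the only faults are multiple clicks. Thus

$$Q-Q_f\ge e^{-2}x\sum_\pi q_\pi(j-i)^2=e^{-2}x\,\frac{1-\sum_jw_j^2}{2Z}\ge\frac{x}{4e^2Z},\qquad Q_f\le\frac{(M^3x)^2}{2}.$$

Together with Eq. (6), this gives

$$\frac{Q_f}{Q-Q_f}\le e^2M^6c,\qquad \frac{d}{Q-Q_f}\le2e^2M\,(Mc/4)^{M-1}.$$

Both ratios vanish as $c\to0$, uniformly in $\eta$ and $E$. Therefore $e_{\rm ph}\to\gamma<\frac12$, and the error-correction cost per kept round vanishes.

For a small $c$ depending only on $M$, Eq. (5) gives $R\ge\frac12[1-h(\gamma)](Q-Q_f)$. This is at least $[1-h(\gamma)]\,x/(4e^2)$. Finally, $x\ge c\,\eta\,\nu^{1/(M-1)}/(4M)$ and $\nu\ge\frac12\min\{1,\eta E\}$. ∎

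Equation (5) is continuous in $Q_f/Q$. The same scaling therefore survives a small constant fault fraction that depends only on $M$.

The protocol of Ref. [13] belongs to the class above, with $M=4$ and weak pulses, so Theorem 2 already excludes a linear rate. Its particular states obey a stronger bound, proved in Appendix E.

**Proposition 3.** *Consider the four states of Ref. [13] with $\mu\le1$, any receiver of the above class, and channel transmittance $\eta\le10^{-3}$. No key can be obtained if $\mu\ge19\eta$. In all cases, $R\le38\eta^2$.*

## Key-rate results

We evaluate Eq. (5) for $M=2$ with the parameters of Ref. [13]: fibre loss 0.2 dB/km, detector efficiency 0.9, $p_d=10^{-8}$, misalignment $e_a=1\%$ and $f_{\rm EC}=1.1$. Misalignment sends a fraction $e_a$ of the signal-slot light to the wrong detector. Here $\eta=0.9\times10^{-0.02L}$ includes the detector efficiency. All numbers below are direct evaluations of closed formulas.

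Choose $\mu=0.3$ and $t\eta\beta^2=1$. Then $\theta^2=x=t\eta\mu$ and $d=x\delta/2$, with $\delta=0.06965$. The honest statistics are

$$Q=\frac{1-p_d}{e}\big[1-(1-p_d)^2e^{-x}\big],\qquad Q_f=\frac{1-p_d}{e}\big[1-(1-p_d)e^{-e_ax}\big].$$

Put $y=p_d/x$. To first order in $x$ and $p_d$, the bound becomes

$$\frac xe\Big\{(0.99+y)\big[1-h(e_{\rm ph})\big]-1.1\,(1+2y)\,h\Big(\frac{0.01+y}{1+2y}\Big)\Big\},\qquad e_{\rm ph}=\frac{\big(0.3077+\sqrt{0.01+y}\big)^2}{0.99+y}.$$

| $L$ (km) | Pilot photons $\beta^2$ | $Q_f/Q$ | $e_{\rm ph}$ | Key bits per round |
|---|---|---|---|---|
| 100 | $2.3\times10^2$ | 1.00% | 0.168 | $1.2\times10^{-4}$ |
| 200 | $2.2\times10^4$ | 1.07% | 0.171 | $1.2\times10^{-6}$ |
| 259 | $3.4\times10^5$ | 2.08% | 0.205 | $3.4\times10^{-8}$ |
| 270 | $5.6\times10^5$ | 2.76% | 0.225 | $4.8\times10^{-9}$ |

Before dark counts matter, the rate is about $0.014\,\eta$. This is about six times the rate reported in Ref. [13]. The closed-form bound of Ref. [9] is $0.005\,\eta^2$.

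At 259 km, Proposition 3 forces the four-state protocol to use a signal detection probability below $10^{-9}$. Dark counts then raise its error rate above 45%, and its key formula is negative.

Finite-size losses are moderate. At 200 km take

$$N=10^{11},\quad n_-=4.9\times10^5,\quad n_+=5\times10^5,\quad m=5700,\quad \lambda=5\times10^4,\quad \varepsilon=10^{-10}.$$

The thresholds lie more than five standard deviations from the honest means. Equation (4) gives $\ell=9\times10^4$ bits, three quarters of the asymptotic value.

The practical cost lies in the pilot. At 270 km it is 63 dB brighter than the signal. Stray pilot light in the signal slot must be about 83 dB below the pilot to fit within $e_a$. Our model omits detector dead time and any additional fibre noise caused by the pilot. For $M\ge3$ the tolerable error rate is small, because $\gamma$ approaches $\frac12$. Decoy-state BB84 still has a larger linear coefficient, but it requires phase randomization.

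## Conclusion

We have determined, up to factors depending only on $M$, the best key rate of $M$ coherent states with a round-by-round phase-insensitive receiver. No fixed number of weak states gives a linear rate, whichever test is applied to the data. Pulses that deliver of order one photon to Bob are both necessary and sufficient.

A COW-type setup attains the optimal order for every $M$ and $E$, with finite-key security against coherent attacks. Its two-state version exceeds both the rate and the distance reported for CHSH monitoring. The optimal constants remain open. Receivers that use interference between different rounds lie outside our upper bound.

## Appendix A. Bob's measurement as a filter

We represent Bob's measurement as a filter followed by a qubit measurement, as in Ref. [19]. Multiphoton events are handled by selecting one photon at random, as in Ref. [20].

A passive network with vacuum in its unused ports is determined by its action on coherent states, that is, by its transfer matrix. By Eq. (2), the transfer matrix to the recorded modes is block diagonal in the rounds. Bob's measurement is therefore a tensor product over rounds (see also Ref. [21]).

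Let $V$ be the isometry of one round, including the unrecorded outputs. Then $b_kV=\sqrt t\,V(a_s-k\theta a_r)$ and $vV=\sqrt t\,Va_r$.

Let $\Pi_n$ project onto $n$ photons in mode $v$, and put $\hat n_b=\sum_kb_k^\dagger b_k$. Define

$$T=(1-p_d)^{(M+1)/2}\,\Pi_0\,(\hat n_b+1)^{-1/2},\qquad K_k=Tb_kV,\qquad \Lambda=\theta\,TvV .$$

These operators satisfy

$$K_i-K_j=(j-i)\Lambda,\qquad \Lambda^\dagger\Lambda\le\theta^2\,V^\dagger\Pi_1V\le\theta^2/2 . \tag{8}$$

The identity follows from Eq. (2), and the first inequality from $T^2\le\Pi_0$. For the last inequality, $V^\dagger\Pi_1V$ has eigenvalue $nt(1-t)^{n-1}$ on $n$ pilot photons. For $n=1$ this equals $t\le\frac12$. For $n\ge2$ it is at most $(1-1/n)^{n-1}\le\frac12$.

For the analysis, we give each kept round with pair $\{i,j\}$ a *virtual bit*.

- If no signal slot has a dark count, select one of the photons in the signal slots uniformly. The bit is 0 if it lies in slot $j$, 1 if it lies in slot $i$, and random otherwise.
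- If some signal slot has a dark count, look at slots $i$ and $j$. The bit is 0 if, of these two, only $j$ has a dark count. It is 1 if only $i$ has one, and random otherwise.

On single clicks, the virtual bit equals Bob's actual bit. Hence every round whose virtual bit differs from Alice's bit is faulty, provided decoding is correct.

The operator $K_k^\dagger K_k$ equals $(1-p_d)^{M+1}V^\dagger\Pi_0\,(b_k^\dagger b_k/\hat n_b)\,V$. It describes a silent pilot slot, no dark counts, and a selected photon in slot $k$.

All remaining cases contribute equally to the two bit values. For the dark counts, this holds because a click at $i$ or $j$ is always kept when the pilot slot is silent. The POVM elements for virtual bits 0 and 1 are therefore $K_j^\dagger K_j+R_\pi$ and $K_i^\dagger K_i+R_\pi$, with a common $R_\pi\ge0$.

We implement them by the filter

$$|0\rangle_B\otimes\big[(-1)^iK_j\oplus R_\pi^{1/2}\big]+|1\rangle_B\otimes\big[(-1)^jK_i\oplus R_\pi^{1/2}\big], \tag{9}$$

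followed by a measurement of the qubit $B$. The actual click pattern refines this POVM, so a later measurement of the residual system reproduces it.

## Appendix B. Calculation of the phase-error bound

### One round

Let $p_j$ be the probability that $\psi_j$ is sent. Alice may equivalently prepare $\sum_j\sqrt{p_j}\,|j\rangle|\psi_j\rangle$ and later apply the isometry

$$|j\rangle\mapsto\sum_{(\pi,a)\text{ selecting }j}\sqrt{\frac{q_\pi}{2p_j}}\;|\pi\rangle|a\rangle_A .$$

She then measures $\pi$, and Bob applies Eq. (9).

Suppose the two qubits of a kept round are measured in the Bell basis. This defines three POVM elements on Alice's $M$-dimensional register and Bob's input:

- $C$: the round is kept and the bits agree.
- $P\le C$: the round is kept with outcome $(|00\rangle-|11\rangle)/\sqrt2$, which we call a phase error.
- $F$: the round is kept and the bits differ.

On Alice's register alone, define

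$$D=\frac{\theta^2}{8Z}|\chi\rangle\langle\chi|,\qquad |\chi\rangle=\sum_j\frac{(-1)^jw_j}{\sqrt{p_j}}\,|j\rangle .$$

Its expectation in the source state is $d$.

**Lemma 4.** *For every vector, with $\kappa=1+\sqrt\gamma$,*

$$\sqrt{\langle P\rangle}\le\sqrt{\gamma\langle C\rangle}+\sqrt{\langle D\rangle}+\kappa\sqrt{\langle F\rangle}. \tag{10}$$

*Proof.* Write the vector as $\sum_j\sqrt{p_j}\,|j\rangle\Phi_j$, with $\Phi_j$ arbitrary. Put $G_j=(-1)^j\Lambda\Phi_j$ and $\xi_j=(-1)^jK_j\Phi_j$.

Consider the first direct summand of Eq. (9), for a pair with $\Delta=j-i$. Apart from the factor $\sqrt{q_\pi/2}$, Eq. (8) gives the vectors $\xi_i-\Delta G_i$ and $\xi_j+\Delta G_j$ for bit values 00 and 11. For 01 and 10 it gives $\pm\xi_i$ and $\pm\xi_j$. This summand therefore contributes

$$p_F=\sum_\pi\frac{q_\pi}2\big(\|\xi_i\|^2+\|\xi_j\|^2\big),$$

$$p_C=\sum_\pi\frac{q_\pi}2\big(\|\xi_i-\Delta G_i\|^2+\|\xi_j+\Delta G_j\|^2\big),$$

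$$p_P=\sum_\pi\frac{q_\pi}4\big\|\xi_i-\xi_j-\Delta(G_i+G_j)\big\|^2 .$$

Let $p_C^0$ and $p_P^0$ be the same expressions with every $\xi$ set to zero. The triangle inequality gives

$$\sqrt{p_P}\le\sqrt{p_P^0}+\sqrt{p_F},\qquad \sqrt{p_C^0}\le\sqrt{p_C}+\sqrt{p_F}.$$

Since $q_\pi\Delta^2=w_iw_j/Z$, expanding the squares gives

$$p_C^0=\frac1{2Z}\sum_jw_j(1-w_j)\|G_j\|^2,$$

$$p_P^0=\frac1{4Z}\Big[\sum_jw_j(1-2w_j)\|G_j\|^2+\Big\|\sum_jw_jG_j\Big\|^2\Big].$$

Because $w_j\ge2^{1-M}$, we have $1-2w_j\le2\gamma(1-w_j)$. By Eq. (8), the last term of $p_P^0$ is at most

$$\frac{\theta^2}{8Z}\Big\|\sum_j(-1)^jw_j\Phi_j\Big\|^2=\langle D\rangle .$$

Hence $p_P^0\le\gamma p_C^0+\langle D\rangle$. This proves Eq. (10) with $p_P,p_C,p_F$ in place of $\langle P\rangle,\langle C\rangle,\langle F\rangle$.

The second summand adds $\sum_\pi\frac{q_\pi}4\|R_\pi^{1/2}(\Phi_i-\Phi_j)\|^2$ to $\langle P\rangle$. It adds at least as much to $\langle F\rangle$, namely $\sum_\pi\frac{q_\pi}2\big(\|R_\pi^{1/2}\Phi_i\|^2+\|R_\pi^{1/2}\Phi_j\|^2\big)$. It can only increase $\langle C\rangle$. Since $\kappa\ge1$, these additions preserve the inequality. ∎

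### All rounds

Let $N_C,N_P,N_F$ count the three events over all rounds. We claim that, for every attack,

$$\Pr\big[N_P>n_{\rm ph},\ N_F\le m,\ N_C\le n_+\big]\le\varepsilon^2. \tag{11}$$

We use an operator exponential moment. Related finite-key arguments appear in Ref. [22].

For $u_1,u_2,u_3>0$, set

$$y_1=\frac1{1+u_1},\qquad y_2=\frac1{1+u_2},\qquad y_3=\frac1{u_3},\qquad \frac1s=\frac{\gamma}{y_1}+\frac{\kappa^2}{y_2}+\frac1{y_3}.$$

Lemma 4 and the Cauchy–Schwarz inequality give $sP\le y_1C+y_2F+y_3D$. Thus

$$0\le W:=1-y_1C-y_2F+sP\le1+y_3D .$$

It follows that $W^{\otimes N}\le(1+y_3D)^{\otimes N}$. The right side acts only on Alice's registers, whose product state Eve cannot change. Therefore

$$\mathbb E\Big[(1-y_1)^{N_C}\Big(1+\frac{s}{1-y_1}\Big)^{N_P}(1-y_2)^{N_F}\Big]=\langle W^{\otimes N}\rangle\le e^{Ny_3d}.$$

Apply Markov's inequality, using $\ln(1+s)\ge1/(1+1/s)$ and $-\ln(1-y_i)\le1/u_i$ for $i=1,2$. The probability in Eq. (11) is then at most $e^{-I}$, where

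$$I=\frac{n_{\rm ph}}{\gamma u_1+\kappa^2u_2+u_3+c_0}-\frac{n_+}{u_1}-\frac m{u_2}-\frac{Nd}{u_3},\qquad c_0=1+\gamma+\kappa^2<\tfrac92 .$$

Put $S=\sqrt{\gamma n_+}+\kappa\sqrt m+\sqrt{Nd}$ and $\tau=c_0/(\sqrt{n_{\rm ph}}-S)$. Choose

$$u_1=\tau\sqrt{n_+/\gamma},\qquad u_2=\tau\sqrt m/\kappa,\qquad u_3=\tau\sqrt{Nd},$$

letting $u_1\to\infty$ if $\gamma=0$. Then $I=(\sqrt{n_{\rm ph}}-S)^2/c_0\ge2\ln(1/\varepsilon)$, which proves Eq. (11).

## Appendix C. Proof of Theorem 1

We count phase patterns conditionally on the bit-error pattern [23] and apply a standard superposition bound [24].

We also use the leftover hash lemma [25] in the following form. Suppose a subnormalized classical–quantum state satisfies $\rho_{X,\rm Eve}\le2^{-H}\,1_X\otimes\omega$ with $\operatorname{Tr}\omega\le1$. Then two-universal hashing of $X$ to $\ell$ bits has secrecy error at most $\frac12\,2^{(\ell-H)/2}$.

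The tag accepts a wrongly decoded string with probability at most $\varepsilon$. This proves correctness. By Appendix A, it also shows that acceptance with $N_F>m$ has probability at most $\varepsilon$. Removing that event costs $\varepsilon$ in secrecy error.

Purify the state after filtering, and let $r$ denote the announced pairs and kept rounds. For each $r$ with $n\in[n_-,n_+]$, expand the state in the Bell basis:

$$\sum_{u,\varphi\in\{0,1\}^n}|u,\varphi\rangle\otimes|\Psi_{r,u,\varphi}\rangle,\qquad |u,\varphi\rangle=2^{-n/2}\sum_z(-1)^{z\cdot\varphi}|z,z\oplus u\rangle .$$

The condition $N_F\le m$ is the projection onto Hamming weight $|u|\le m$. It commutes with the actual measurement of the qubits, so we may apply it now.

Next, delete the terms with more than $n_{\rm ph}$ positions at which $u_l=0$ and $\varphi_l=1$. By Eq. (11), their squared norms sum to at most $\varepsilon^2$ over all $r$. The real and ideal output states each change by at most $\varepsilon$ in trace distance, so this step costs $2\varepsilon$.

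For a given $u$, put $n'=n-|u|\ge n_0$. The set $\mathcal S_u$ of remaining phase patterns satisfies

$$2^{-n}|\mathcal S_u|\le2^{-n'[1-h(n_{\rm ph}/n')]}\le2^{-H_0},\qquad H_0=n_0\big[1-h(n_{\rm ph}/n_0)\big].$$

The measurement outcome $(z,z\oplus u)$ leaves the vector $2^{-n/2}\sum_{\varphi\in\mathcal S_u}(-1)^{z\cdot\varphi}\Psi_{r,u,\varphi}$. By Cauchy–Schwarz, its outer product is at most

$$2^{-H_0}\sum_{\varphi\in\mathcal S_u}|\Psi_{r,u,\varphi}\rangle\langle\Psi_{r,u,\varphi}| ,$$

which does not depend on $z$.

Sum over $u$ and $r$, and trace out the users' residual systems. This gives $\rho_{X,\rm Eve}\le2^{-H_0}1_X\otimes\omega$ with $\operatorname{Tr}\omega\le1$, where $X$ is Alice's string padded to a fixed length and Eve holds $r$.

Restricting to acceptance only decreases the left side. Giving Eve the $\lambda$ public bits replaces $H_0$ by $H_0-\lambda$. Under Eq. (4), hashing then contributes at most $\varepsilon/2$. The total secrecy error is below $4\varepsilon$. ∎

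## Appendix D. Upper bound in Theorem 2

We use two known bounds.

- If Alice, Bob and Eve hold independent samples of $(A,B,Y)$, the key rate with two-way discussion is at most $I(A;B|Y)$ [26].
- A pure-loss mode yields at most $-\log_2(1-\eta)$ key bits per use [27].

Let the states be $|z_1\rangle,\dots,|z_M\rangle$, with distinct amplitude vectors $z_j$ and probabilities $p_j$. If there are fewer than $M$, add states of probability zero. The states occupy at most $M$ modes and span an $M$-dimensional space $\mathcal H$.

Define $\rho>0$ by

$$\rho^{2(M-1)}=M^{2M+5}\eta E .$$

If $\rho>M$, then $\eta E>M^{-7}$, so $\min\{1,\eta E\}^{1/(M-1)}\ge2^{-7}$. The second known bound gives $R\le2M\eta$, which implies the claim. From now on assume $\rho\le M$, so that $\eta E<1$.

### Annihilation operators on $\mathcal H$

Let $e_1,\dots,e_M$ be the Gram–Schmidt basis of the states. The annihilation operator $a$ of any mode preserves $\mathcal H$ and is upper triangular in this basis. Its diagonal lists the amplitudes of the $z_j$ in that mode. Let $U$ be its strictly upper part.

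From $\|a^\dagger e_i\|^2=1+\|ae_i\|^2$ we obtain

$$\sum_{j>i}|U_{ij}|^2\le1+\sum_{j<i}|U_{ji}|^2 .$$

Summing over $i\le r$ gives $\sum_{i\le r<j}|U_{ij}|^2\le r$. Summing this over $r<M$ gives

$$\|U\|_{\rm HS}^2\le M(M-1)/2. \tag{12}$$

Now sum $\|a|_{\mathcal H}\|_{\rm HS}^2$ over the occupied modes. The total photon number $\hat n$ has trace at most $ME+M^3/2\le M^3E$ on $\mathcal H$. Hence

$$\langle\phi|\hat n|\phi\rangle\le M^3E\,\|\phi\|^2\qquad(\phi\in\mathcal H). \tag{13}$$

### Clusters

Choose a uniformly random unit vector $g$ in the span of the $z_j$. For any fixed unit vector $u$ in that span, $\Pr[|\langle g,u\rangle|^2<s]\le(M-1)s$. A union bound over pairs, with $s=2/M^3$, shows that for some $g$ the numbers $\zeta_j=\langle g,z_j\rangle$ satisfy

$$|\zeta_i-\zeta_j|^2\ge2\|z_i-z_j\|^2/M^3\qquad\text{for all }i,j.$$

Draw closed discs of radius $\rho$ around the $\zeta_j$. The connected components of their union partition the states into clusters $J$. Within a cluster $|\zeta_i-\zeta_j|\le2M\rho$, and so

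$$\|z_i-z_j\|^2\le2M^5\rho^2. \tag{14}$$

Define $P_J$ on $\mathcal H$ by $P_J|z_j\rangle=|z_j\rangle$ for $j\in J$, and $P_J|z_j\rangle=0$ otherwise. Let $a_g$ be the annihilation operator of mode $g$ restricted to $\mathcal H$. Then

$$P_J=\frac1{2\pi i}\oint(\zeta-a_g)^{-1}\,d\zeta ,$$

where the integral runs over the boundary of component $J$.

Every boundary point is at distance at least $\rho$ from all the $\zeta_j$. The Neumann series in $U$ terminates, and $\|U\|\le M$ by Eq. (12). Therefore

$$\|(\zeta-a_g)^{-1}\|\le\sum_{k=0}^{M-1}\frac{M^k}{\rho^{k+1}}\le\frac{M^M}{\rho^M}.$$

The boundaries have total length at most $2\pi M\rho$. Hence

$$\sum_J\|P_J\|\le M^{M+1}\rho^{1-M}. \tag{15}$$

### The attack

Let $V_\eta|z\rangle=|\sqrt\eta z\rangle|\sqrt{1-\eta}\,z\rangle$ be the loss isometry. Let $\Pi_+$ project Bob's output onto its nonvacuum part. Eve applies the Kraus operators $A_J=\Pi_+V_\eta P_J$.

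We have $V_\eta^\dagger\Pi_+V_\eta=1-(1-\eta)^{\hat n}\le\eta\hat n$. Equations (13) and (15) then give

$$\sum_JA_J^\dagger A_J\le\eta M^3E\cdot M^{2M+2}\rho^{-2(M-1)}=1 .$$

So these operators can be completed to a measurement by one failure outcome. On failure Eve sends vacuum. She records the outcome as $Y$.

For input $z_j$, the only possible success outcome is the cluster containing $j$. Bob then receives the unnormalized state $\chi_j=\Pi_+|\sqrt\eta z_j\rangle$. His POVM $\{B_y\}$ commutes with the vacuum projector, so all his statistics are exactly those of the honest line.

This extends the unambiguous-discrimination attack [28], which corresponds to clusters of size one.

### The remaining information

Given failure, Bob's outcome is independent of Alice's state. For the success outcomes, put $f_j(y)=\|B_y^{1/2}\chi_j\|$. Let $\bar f_J^{\,2}(y)$ be the $p_j$-weighted average of $f_j^2(y)$ over the cluster $J$.

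Mutual information is at most the relative entropy to any product distribution. In nats, this gives

$$I(A;B|Y)\le\sum_J\sum_y\sum_{j\in J}p_jf_j^2\ln\frac{f_j^2}{\bar f_J^{\,2}} .$$

For fixed $J$ and $y$, the inner sum is the minimum over $r>0$ of

$$\sum_{j\in J}p_j\big[f_j^2\ln(f_j^2/r^2)-f_j^2+r^2\big].$$

Take $r=\max_{i\in J}f_i$, and use

$$u^2\ln u^2-u^2+1\le2(1-u)^2\qquad(0\le u\le1).$$

This inequality holds because the right side minus the left vanishes at $u=1$ and has derivative $-4(1-u+u\ln u)\le0$. The inner sum is therefore at most $2\sum_{i,j\in J}p_j(f_i-f_j)^2$.

The triangle inequality gives

$$\sum_y(f_i-f_j)^2\le\min_\vartheta\|\chi_i-e^{i\vartheta}\chi_j\|^2\le2\big(1-e^{-\eta\|z_i-z_j\|^2/2}\big)\le\eta\|z_i-z_j\|^2 .$$

By Eq. (14), $I(A;B|Y)\le4M^6\eta\rho^2$ nats. Finally,

$$\rho^2=M^{2+7/(M-1)}(\eta E)^{1/(M-1)}\le128M^2(\eta E)^{1/(M-1)},$$

and $512/\ln2<740$. ∎

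## Appendix E. Proof of Proposition 3

The four amplitude vectors are real, have length $\sqrt\mu$, and lie at angles $0,\pi/4,\pi/2,3\pi/4$. Their Gram matrix is

$$G_{jk}=e^{-\mu}e^{\mu\Gamma_{jk}},\qquad \Gamma_{jk}=\cos\big((j-k)\pi/4\big).$$

All entrywise powers of $\Gamma$ are positive semidefinite. For $\mu\le1$, it follows that

$$G\ge\mu^2e^{-\mu}H,\qquad H_{jk}=1+\Gamma_{jk}+\tfrac12\Gamma_{jk}^2 .$$

Reversing the order of the states is a symmetry of $H$. With $s=1/\sqrt2$, it splits $H$ into the blocks

$$\begin{pmatrix}\frac54+s&\frac14+s\\[2pt] \frac14+s&\frac54-s\end{pmatrix},\qquad \begin{pmatrix}\frac{15}4-s&\frac94+s\\[2pt] \frac94+s&\frac{15}4+s\end{pmatrix}.$$

The smallest eigenvalue of a positive $2\times2$ matrix is at least its determinant divided by its trace. These ratios are $(2-\sqrt2)/10>1/18$ and $(16-9s)/15>1/18$. Hence $G\ge\mu^2e^{-\mu}/18$.

Pure states can be identified unambiguously with a common success probability $p$ whenever $G\ge p$ [29]. If $19\eta\le\mu\le1$ and $\eta\le10^{-3}$, then $\mu e^{-\mu}\ge18\eta$. So Eve can identify the state with probability $1-e^{-\eta\mu}\le\eta\mu$.

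On success she sends the normalized state $\chi_j$, and on failure she sends vacuum. Bob's statistics are unchanged and $I(A;B|Y)=0$, so no key exists.

If $\mu<19\eta$, Eve simply records whether the honest output is vacuum. A nonvacuum round has probability at most $\eta\mu$ and carries at most two bits about Alice's state. Thus $R\le2\eta\mu\le38\eta^2$. ∎
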